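\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}
\title{The one-two-three conjecture for the Meeks family\\ of triply periodic minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ind}{\mathit{index}_A}
\newcommand{\nul}{\mathit{nullity}_A}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\numberwithin{equation}{section}
\begin{document}
\maketitle

\begin{abstract}
Ejiri and Shoda computed numerically the Morse indices of five one-parameter families of triply periodic minimal surfaces of genus three, and conjectured that the index in this genus is one, two, or three. We prove this bound on the whole five-dimensional Meeks family and list the pairs of index and nullity which occur there. We also prove it for every embedded surface of genus three with a threefold, or a side-preserving fourfold, screw symmetry. This includes the H family and the tetragonal and rhombohedral deformations of the gyroid. The main tool is a sharp inequality: the second eigenvalue of a flat real line bundle over the round projective plane, with any number of branch points, is at least two. As an application, we prove the numerically observed behaviour of the index and the nullity along the classical families.
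\end{abstract}

\section{Introduction}

The Morse index of a compact minimal surface counts the negative eigenvalues of its Jacobi operator, and the nullity is the multiplicity of the eigenvalue zero. We denote them by $\ind$ and $\nul$. For a triply periodic minimal surface they refer to its quotient in a flat three-torus. This paper concerns oriented quotients of genus three, the least genus of a non-flat example.

Montiel and Ros \cite{MR} proved that $(\ind,\nul)=(3,3)$ when the branch values of the Gauss map lie on a great circle, as they do in the tCLP family. The work of Ross \cite{Ross} gives $(1,3)$ for the Schwarz P and D surfaces and the gyroid. Ejiri and Shoda \cite{ES1} reduced the problem for the H, rPD, tP, tD, and tCLP families to matrices of periods, and evaluated their eigenvalues numerically. On this evidence they proposed the \emph{one-two-three conjecture}, that $1\le\ind\le3$ in genus three. They later treated deformations of the gyroid \cite{ES2} and, numerically, a three-parameter monoclinic family \cite{ES3}.

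General upper bounds do not reach the value three. After earlier work of Ejiri and Micallef \cite{EM}, Chen, Huang, and Xu \cite{CHX} proved that
\[
\ind+\tfrac12(\nul-3)\le 2d+g-1
\]
for a Gauss map of degree $d$ in genus $g$. In our case the right side is six. The conjectured value is $2d-1$, a bound known to fail for general meromorphic functions (see \cite{CHX}).

Our results are stated in terms of the following description of genus three surfaces.

\begin{theorem}[Meeks \cite{Mee}]\label{meeks}
Let $f:M\to\mathbb{R}^3/\Lambda$ be a conformal minimal immersion of a compact Riemann surface of genus three. Its Gauss map $N:M\to S^2$ is a double cover, branched over a set $B$ of eight points. Conversely, every set $B$ of four antipodal pairs arises from an embedded surface.
\end{theorem}

Thus $M$ is a curve $w^2=F(z)$, where $z$ is the stereographic projection of $N$, and
\[
f=\Re\int V\,\frac{dz}{w},\qquad V=(1-z^2,\,i(1+z^2),\,2z)^t.
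\]
The index and the nullity depend only on $B$, so we ignore constant factors in $F$. The embedded surfaces with $B=-B$ constructed by Meeks form the five-dimensional \emph{Meeks family}. It contains the rPD, tP, tD, and tCLP families.

\begin{main}[Meeks family]\label{main1}
Suppose that $B=-B$. Then $\ind+\nul\le6$, and in particular $1\le\ind\le3$. The possible values of $(\ind,\nul)$ are exactly
\[
(1,3),\quad(2,3),\quad(3,3),\quad(1,4),\quad(2,4),\quad(1,5),
\]
and each is attained by an embedded surface. In the space of such sets $B$, the locus $\nul>3$ is locally a union of at most two smooth hypersurfaces.
\end{main}

\begin{main}[Screw symmetries]\label{main2}
For $n\in\{3,4\}$, suppose that $M$ is given by
\begin{equation}\label{rings}
w^2=z^{4-n}(z^{2n}-cz^n+1),\qquad c=2\cosh(s+i\theta)\in\mathbb{C}\setminus\{\pm2\},\quad s\ge0.
\end{equation}
Then $\ind+\nul\le6$, and so $1\le\ind\le3$. There are constants $0<s_n'<s_n''$ such that $(\ind,\nul)=(1,3)$ for $s_n'<s<s_n''$ and every $\theta$.

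Up to rotation, an embedded surface of genus three has the form \eqref{rings} whenever it is preserved, together with its orientation, by an isometry of the torus whose linear part is a rotation of order $n$.
\end{main}

For $n=3$ the condition on the orientation can be dropped, by squaring the isometry. Main Theorem~\ref{main2} covers the H family and the families tG and rGL of deformations of the gyroid \cite{Chen}.

The next theorem proves the statements on the index and the nullity found numerically in \cite{ES1}. In terms of Legendre functions, set
\begin{equation}\label{AC}
A_\nu(s)=\pi P_{\nu-1/2}(\cosh s),\qquad C_\nu(s)=Q_{\nu-1/2}(\cosh s)+Q_{-\nu-1/2}(\cosh s).
\end{equation}

\begin{main}[H, rPD, tP, and tD families]\label{main3}
As $a$ increases, $(\ind,\nul)$ takes the following values in order.

{\rm(i)} For the H family, $w^2=z(z^3-a^3)(z^3-a^{-3})$ with $0<a<1$:
\[
(2,3),\quad (1,4)\text{ at }a_1,\quad (1,3),\quad (1,5)\text{ at }a_2,\quad (3,3),
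\]
where $a_1<3/5<a_2$. With $s=-3\log a$, the points $a_1$ and $a_2$ are the unique critical points of $C_{1/3}/A_0$ and of $C_0C_{2/3}/A_{1/3}^2$, respectively.

{\rm(ii)} For the rPD family, $w^2=z(z^3-a^3)(z^3+a^{-3})$ with $0<a\le1$:
\[
(2,3),\quad (1,4)\text{ at }a_1,\quad (1,3).
\]

{\rm(iii)} For the tP and tD families, $w^2=z^8+az^4+1$ with $a>2$:
\[
(2,3),\quad (1,4)\text{ at }a_1,\quad (1,3),\quad (1,4)\text{ at }a_2,\quad (2,3),
\]
where $a_1<14<a_2$.
\end{main}

The central result behind these theorems is the following inequality. The projective plane has curvature one, and the eigenvalues $\lambda_1\le\lambda_2\le\cdots$ are defined in Section~2.

\begin{theorem}\label{key}
Let $L$ be a flat Euclidean real line bundle over the complement of a finite set $Z\subset\RP$. Then $\lambda_2(L)\ge2$. The inequality is strict if $L$ has monodromy $-1$ around some point of $Z$.
\end{theorem}

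Equality holds for the orientation bundle. To prove the inequality we minimize $\lambda_2$ over the positions of the points. Eigenvalues as functions of branch points were studied by Taubes and Wu \cite{TW} and by Chen and He \cite{CH}. The separation argument which handles a multiple eigenvalue is familiar from extremal metrics \cite{Nad}. At a minimum we expand a quartic integral of eigensections in two ways, in the spirit of the spectral bootstrap \cite{BH,KMP}. The resulting identity \eqref{identity} is the main new step.

\begin{remark}
The symmetry assumptions are used in an essential way. We do not decide whether $\ind\le3$ holds for every embedded surface of genus three. The signature computed in \cite{ES1} is not considered here.
\end{remark}

Section~2 translates the problem into one on line bundles. Section~3 proves Theorem~\ref{key} and some estimates on a hemisphere. Section~4 deduces the main theorems, family by family. Section~5 is an appendix with the period calculation needed for the H family.

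\section{A reduction of the Morse index and the nullity}

Let $X$ be the round $S^2$ or $\RP$, and let $L$ be a flat Euclidean real line bundle over $X\setminus Z$, with $Z$ finite. A point of $Z$ with monodromy $-1$ is a \emph{branch point} of $L$. Let $H(L)$ be the space of locally $H^1$ sections with $\int(|du|^2+u^2)<\infty$.

The unit vectors of $L$ form a double cover of $X\setminus Z$, which completes to a closed surface $\hat X$. The Dirichlet integral is conformally invariant and points have zero capacity, so $H(L)$ is the space of odd functions in $H^1(\hat X)$. Hence the quotient $\int|du|^2/\int u^2$ on $H(L)$ has a discrete spectrum $\lambda_1(L)\le\lambda_2(L)\le\cdots$. Eigensections are real analytic on $\hat X$. In particular they are bounded and vanish at branch points. For $u\in H(L)$ we have $|u|\in H^1(X)$, with the same Dirichlet integral.

Let $L_B$ be the bundle over $S^2\setminus B$ whose sections are the functions on $M$ which are odd under $j(z,w)=(z,-w)$. Let $e(B)$ be the number of its eigenvalues in $[0,2]$, counted with multiplicity.

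\begin{lemma}\label{reduce}
We have
\[
\ind=1+\#\{k\mid\lambda_k(L_B)<2\},\qquad \nul=3+\#\{k\mid\lambda_k(L_B)=2\}.
\]
In particular $\ind+\nul=4+e(B)$.
\end{lemma}

\begin{proof}
In the metric pulled back by $N$, the second variation of area is
\[
\E(u)=\int(|du|^2-2|u|^2)
\]
(see \cite{MR}). Even and odd functions are orthogonal. The even ones are functions on $S^2$, whose spectrum begins with $0,2,2,2,6$.
\end{proof}

\begin{lemma}\label{split}
If $B=-B$, the spectrum of $L_B$ is the union of the spectra of two flat Euclidean real line bundles $L^\pm$ over $(S^2\setminus B)/\{\pm1\}$, each with four branch points.
\end{lemma}

\begin{proof}
After a rotation, $F(z)=\prod_{k=1}^4(z-b_k)(\bar b_kz+1)$. The map
\[
\sigma(z,w)=(-1/\bar z,\ \bar w/\bar z^4)
\]
is an involution of $M$ which covers the antipodal map and commutes with $j$. The $j$-odd functions with $u\circ\sigma=\pm u$ are the sections of $L^\pm$.
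\end{proof}

We also use a standard fact about mixed boundary problems. On a spherical triangle or lune, impose the Dirichlet condition on some boundary segments and the Neumann condition elsewhere. By unique continuation, the first eigenvalue increases strictly when a segment is enlarged. It depends continuously on the endpoints. Since points have zero capacity, this remains true when a segment shrinks to a point or fills a side.

\section{Key inequalities}

\subsection{The projective plane}

\begin{lemma}\label{attain}
For each $k$, the infimum of $\lambda_2(L)$ over the pairs $(Z,L)$ on $\RP$ with $\#Z\le k$ is attained.
\end{lemma}

\begin{proof}
Take a minimizing sequence $(Z_i,L_i)$ such that $Z_i$ converges to a set $Z$ of at most $k$ points. Let $U_\varepsilon$ be the complement of the closed $\varepsilon$-neighbourhood of $Z$. For small $\varepsilon$, its inclusion in $\RP\setminus Z$ is a homotopy equivalence, and this space carries finitely many flat Euclidean line bundles. Along a subsequence we can therefore identify $L_i$ with a fixed bundle $L$ over $U_{\varepsilon_i}$, where $\varepsilon_i\to0$.

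Along a further subsequence, the first two orthonormal eigensections of $L_i$ converge on each $U_\varepsilon$, weakly in $H^1$ and strongly in $L^2$. Their absolute values are bounded in $H^1(\RP)$, hence in $L^4$, so no $L^2$ mass concentrates at $Z$. The limits are thus orthonormal elements of $H(L)$. By lower semicontinuity, the Rayleigh quotient on their span is at most $\lim\lambda_2(L_i)$.
\end{proof}

Let $g$ be the round metric. For an eigensection $u$ with eigenvalue $\lambda$, define the integrable symmetric tensor
\[
S(u)=du\otimes du-\tfrac12(|du|^2-\lambda u^2)\,g.
\]
Let $\xi$ be a smooth vector field on $\RP$, with flow $\phi_t$, and put $g_t=\phi_t^*g$. Replacing $g$ by $g_t$ has the same effect on the spectrum as moving $(Z,L)$ by $\phi_t$. Direct differentiation gives
\begin{equation}\label{variation}
\frac{d}{dt}\Big|_{t=0}\int(|du|_{g_t}^2-\lambda u^2)\,dA_{g_t}=-2\int\langle S(u),\nabla\xi\rangle.
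\end{equation}
We call $(u_1,u_2)\ne(0,0)$ a \emph{stationary pair} if $u_1,u_2$ lie in one eigenspace and $S(u_1)+S(u_2)$ is divergence free as a distribution on the whole of $\RP$.

\begin{lemma}\label{stationary}
A minimizer in Lemma~\ref{attain} has a stationary pair with eigenvalue $\lambda=\lambda_2(L)$.
\end{lemma}

\begin{proof}
Let $Y$ be the span of the first two eigensections, and let $Y_0$ be its intersection with the $\lambda$-eigenspace. At $t=0$ the quadratic form differentiated in \eqref{variation} is nonpositive on $Y$, with kernel $Y_0$. If its derivative were negative definite on $Y_0$ for some $\xi$, the form would be negative definite on $Y$ for small $t>0$. This contradicts minimality.

As $\xi$ varies, these derivatives fill a linear space of quadratic forms on $Y_0$ which misses the open cone of negative definite forms. By separation, a nonzero positive semidefinite element of $\operatorname{Sym}^2Y_0$ annihilates this space. Since $\dim Y_0\le2$, that element can be written as $u_1\otimes u_1+u_2\otimes u_2$. The pair $(u_1,u_2)$ is stationary.
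\end{proof}

\begin{lemma}\label{quartic}
If a stationary pair has eigenvalue $\lambda>0$, then $\lambda\ge2$. If $L$ has a branch point, then $\lambda>2$.
\end{lemma}

\begin{proof}
Put $u=u_1+iu_2$ and
\[
v=u^2,\qquad r=|u|^2,\qquad \psi=\langle du,du\rangle,
\]
where the metric is extended complex bilinearly. These are single-valued, and we regard them as antipodally even functions on $S^2$. We have $v,r\in H^1\cap L^\infty$ and $\psi\in L^1$. Write $v_K,r_K,\psi_K$ for their components in the eigenspace $\Delta=-K$. By evenness, only $K=0,6,20,\dots$ occur. All norms below are $L^2$ norms on $S^2$.

Testing the equation of $u$ with a smooth function times $u$ gives $\Delta v=2\psi-2\lambda v$ as distributions on $S^2$. Thus
\begin{equation}\label{first}
2\psi_K=(2\lambda-K)v_K.
\end{equation}
Testing with $r\bar u$ gives $\int r|du|^2+\frac12\int|dr|^2=\lambda\int r^2$. Since $|dv|^2=4r|du|^2$ and $|v|=r$, this says that
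\begin{equation}\label{second}
2\sum_K K\|r_K\|^2=\sum_K(4\lambda-K)\|v_K\|^2.
\end{equation}

Let $T$ be the trace-free part of $du_1\otimes du_1+du_2\otimes du_2$. If $\rho_1,\rho_2$ are the singular values of the $2\times2$ matrix $(du_1,du_2)$, then
\[
|\psi|^2=(\rho_1^2-\rho_2^2)^2=2|T|^2.
\]
Moreover $S(u_1)+S(u_2)=T+\frac\lambda2rg$, so stationarity means that $\dv T=-\frac\lambda2dr$. On $S^2$ the trace-free Hessian satisfies
\[
\dv\Hess_0r_K=-\frac{K-2}{2}\,dr_K,\qquad \|\Hess_0r_K\|^2=\frac{K(K-2)}2\|r_K\|^2.
\]
Hence the orthogonal series $\lambda\sum_{K\ge6}(K-2)^{-1}\Hess_0r_K$ converges in $L^2$ and has the same divergence as $T$. The difference is integrable, trace free and divergence free. By Weyl's lemma it is the real part of a holomorphic quadratic differential on $S^2$, so it vanishes. Consequently $\psi\in L^2$ and
\begin{equation}\label{third}
\|\psi\|^2=\lambda^2\sum_{K\ge6}\frac{K}{K-2}\|r_K\|^2.
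\end{equation}

Now compute $4\|\psi\|^2$ from \eqref{first} and from \eqref{third}. Substitute $\frac{4K}{K-2}=K-\frac{K(K-6)}{K-2}$ and use \eqref{second}. The result is
\begin{equation}\label{identity}
\sum_Kp(K)\|v_K\|^2+\lambda^2\sum_{K\ge6}\frac{K(K-6)}{K-2}\|r_K\|^2=0,
\end{equation}
where $p(K)=(K-2\lambda)^2+\frac{\lambda^2}2(K-4\lambda)$. We have
\[
p(0)=2\lambda^2(2-\lambda),\qquad p(6)=(2-\lambda)(2\lambda^2-3\lambda+18),
\]
and $p$ increases for $K\ge2\lambda$. If $0<\lambda<2$, every $p(K)$ in \eqref{identity} is positive. Then $v=0$, a contradiction.

If $\lambda=2$, then \eqref{identity} gives $r=r_0+r_6$, so $r$ is real analytic on $S^2$. Suppose that $z=0$ is a branch point, and use the coordinate $\zeta=\sqrt z$ on $\hat X$. Since $r\ge0$, it vanishes to even order in $z$, hence to an order divisible by four in $\zeta$. But $u$ is odd in $\zeta$, so $r=|u|^2$ vanishes to twice an odd order. This is again a contradiction.
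\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Apply Lemma~\ref{attain} with $k=\#Z$. The minimum is positive, because parallel sections form a space of dimension at most one. By Lemmas~\ref{stationary} and \ref{quartic}, it is at least two. If $\lambda_2(L)=2$, then $L$ itself is a minimizer, and the same lemmas show that it has no branch point.
\end{proof}

\subsection{The hemisphere}\label{hemi}

Consider the curve \eqref{rings}, and write $z=e^{t+i\varphi}$ and $h=s/n$. The set $B$ consists of two rings of $n$ equally spaced points at $t=\mp h$, together with $0$ and $\infty$ if $n=3$. Slit the sphere along the meridians from the first ring to $0$ and from the second ring to $\infty$. Each of these two stars contains four points of $B$. Sections of $L_B$ are therefore functions on the slit sphere which change sign across the slits.

Complex sections decompose orthogonally into \emph{types} $m\in\mathbb{Z}/n$, defined by
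\[
u(e^{2\pi i/n}z)=e^{2\pi im/n}u(z).
\]
On a parallel with $|t|<h$, a section of type $m$ expands in the modes $e^{ik\varphi}$ with $k\in m+n\mathbb{Z}$. For $|t|>h$, between consecutive slits, it expands in those with $k\in m+\frac n2+n\mathbb{Z}$. A mode $y(t)e^{ik\varphi}$ contributes
\begin{equation}\label{mode}
\int\big(|y'|^2+(k^2-2\sech^2t)|y|^2\big)\,dt
\end{equation}
to $\E/2\pi$.

For $s>0$, let $\mu_m(s)$ be the first Neumann eigenvalue of type $m$ on the hemisphere $D=\{|z|<1\}$. It is continuous in $s$, independent of $\theta$, and equal to $\mu_{-m}(s)$. The other hemisphere has the same eigenvalues. The next lemma uses the Dirichlet--Neumann comparison of Montiel and Ros \cite{MR}.

\begin{lemma}\label{bracket}
Let $s>0$.

{\rm(i)} $L_B$ has at most two eigenvalues of type $m$ in $[0,2]$, and none if $\mu_m>2$.

{\rm(ii)} If $\theta=0$, the eigenvalues of $L_B$ in $[0,2]$ are exactly those $\mu_m$, $m\in\mathbb{Z}/n$, which lie in $[0,2]$.

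{\rm(iii)} There is $s_n''>0$ such that $\mu_0-2$ has the sign of $s_n''-s$.

{\rm(iv)} For $n=4$, there is $s_4'>0$ such that $\mu_2-2$ has the sign of $s-s_4'$.
\end{lemma}

\begin{proof}
A section of type $m$ on $D$ is determined by a function on the wedge between two consecutive slits. The second Neumann eigenvalue of this wedge is $\frac n2(\frac n2+1)>2$. So each type has at most one Neumann eigenvalue in $[0,2]$ on $D$. Cutting along the equator proves (i).

If $\theta=0$, reflection in the equator splits the spectrum into the Neumann and Dirichlet spectra of $D$. For a Dirichlet eigensection $u$, the Rayleigh quotient of $|u|$ is at least two. Equality would make $|u|$ a multiple of $N_3$, which does not vanish at the branch points in $D$. This proves (ii).

For type $0$, and for type $2$ when $n=4$, decompose by the reflection in the bisector of the wedge. The odd part vanishes on the bisector, so its eigenvalues are at least $\frac n2(\frac n2+1)$. After a rotation, the even part is the mixed problem on $\{|z|<1,\ 0<\varphi<\pi/n\}$ whose Dirichlet segment is $[0,e^{-h}]$ for type $0$ and $[e^{-h},1]$ for type $2$. As the segment grows, the first eigenvalue increases strictly from $0$ to $\frac n2(\frac n2+1)$. This proves (iii) and (iv).
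\end{proof}

Let $\E_D$ be the part of $\E$ coming from $D$.

\begin{lemma}\label{typeone}
Let $n=3$.

{\rm(i)} We have $\mu_1(s)<2$ for small $s$, and $\mu_1(s)>2$ for large $s$.

{\rm(ii)} Let $s\ge0$. If $u\ne0$ is a section of type $1$ on $D$ whose trace on the equator is orthogonal to $e^{i\varphi}$, then $\E_D(u)>0$.
\end{lemma}

\begin{proof}
Rotate so that one slit lies at $\varphi=0$. On the arc $t=-h$, $0<\varphi<2\pi/3$, expand a section of type $1$ in two orthonormal bases:
\[
u=\sum_{l\in\mathbb{Z}}f_l\,e^{i(3l-1/2)\varphi}=\sum_{l\in\mathbb{Z}}g_l\,e^{i(3l+1)\varphi}.
\]
Then $I:=\sum|f_l|^2=\sum|g_l|^2$, and
\begin{equation}\label{overlap}
g_0=\frac{2i}{\pi}\sum_l\frac{f_l}{2l-1}.
\end{equation}

If $\chi$ is a positive solution of the Euler--Lagrange equation of \eqref{mode}, then \eqref{mode} equals $\int\chi^2|(y/\chi)'|^2dt$ plus the boundary terms $[\,|y|^2\chi'/\chi\,]$. Put $x=\tanh h$. With $\chi=e^{|k|t}(|k|-\tanh t)$, we see that the cap $t<-h$ contributes at least $\sum d_l|f_l|^2$ to $\E_D/2\pi$, where
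\[
d_l=k_l-\frac{1-x^2}{k_l+x}\ge k_l-\frac1{k_l},\qquad k_l=|3l-\tfrac12|.
\]
On the band $-h<t<0$, the choice $\chi=\sech t$ shows that the mode $k=1$ contributes at least $-x|g_0|^2$. The other modes have potential at least two, so they contribute at least $\sqrt2\tanh(\sqrt2h)|g_l|^2$. The same formulas give $\E_D(u)>0$ if $I=0$ and $u\ne0$. We may therefore assume that $I>0$.

(i) By \eqref{overlap}, the two basis vectors with $l=0$ have an inner product of modulus $2/\pi$. Thus $|f_0|^2+|g_0|^2\le(1+2/\pi)I$. As $s\to\infty$,
\[
\frac{\E_D(u)}{2\pi}\ge\Big(\frac52-o(1)\Big)I-2|f_0|^2+I-2|g_0|^2\ge\Big(\frac32-\frac4\pi-o(1)\Big)I>0.
\]
For $s=0$, the mode $(\sech t)^{1/2}e^{-i\varphi/2}$ is a Neumann eigensection with eigenvalue $3/4$. Cut it off symmetrically near the three ring points, keeping its Rayleigh quotient below two. The result is admissible for all small $s$.

(ii) The mode $k=1$ on the band now vanishes at $t=0$. Discard its term $k^2|y|^2$ and use $\chi=-\tanh t$. This gives
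\[
\frac{\E_D(u)}{2\pi}\ge d_0|f_0|^2+\Sigma,\qquad \Sigma=\sum_{l\ne0}d_l|f_l|^2+\frac{1-x^2}{x}|g_0|^2.
\]
For $s=0$ we have $g_0=0$ and omit the last term. By \eqref{overlap} and the Cauchy--Schwarz inequality,
\[
|f_0|^2\le\Big(\frac{\pi^2}4\frac{x}{1-x^2}+\sum_{l\ne0}\frac1{(2l-1)^2d_l}\Big)\Sigma\le\Big(\frac52\frac{x}{1-x^2}+0.58\Big)\Sigma.
\]
Here we bounded the terms $l=1$, $l=-1$, and the remaining ones by
\[
\frac{10}{21}+\frac{14}{405}+\frac{22}{117}\Big(\frac{\pi^2}4-\frac{19}9\Big)<0.58.
\]
In particular $\Sigma>0$, and we are done if $d_0\ge0$. If $d_0<0$, then
\[
-\frac1{d_0}=\frac{2+4x}{3-2x-4x^2}=\frac23+\frac{16}9x+\frac{56}{27}x^2+\frac{304}{81}x^3+\cdots.
\]
The series converges, and its coefficients from $x^3$ on exceed $5/2$, by their linear recurrence. Hence
\[
-\frac1{d_0}-\frac52\frac{x}{1-x^2}-0.58\ge\frac{13}{150}-\frac{13}{18}x+\frac{56}{27}x^2>0,
\]
because the quadratic has negative discriminant. Thus $-d_0|f_0|^2<\Sigma$.
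\end{proof}

\section{Morse indices and nullities}

\subsection{Meeks family}

We prove Main Theorem~\ref{main1}. Theorem~\ref{key} gives $\lambda_2(L^\pm)>2$. By Lemma~\ref{split}, only the two eigenvalues $\lambda^\pm=\lambda_1(L^\pm)$ of $L_B$ can lie in $[0,2]$. Lemma~\ref{reduce} gives the inequality and leaves the six listed pairs.

Where $\lambda^\pm=2$, this eigenvalue of $L^\pm$ is simple, so it is locally a smooth function of $B$. If its differential vanished there, \eqref{variation} would show that its eigensection $u$ gives a stationary pair $(u,0)$. Lemma~\ref{quartic} excludes this. Hence the sets $\{\lambda^\pm=2\}$ are smooth hypersurfaces.

By Theorem~\ref{meeks}, it remains to realize each pair by some set $B=-B$. The tCLP family gives $(3,3)$ by \cite{MR}. The tP family gives $(1,3)$, $(2,3)$, and $(1,4)$ by \S\ref{tP}. For the last two pairs, take
\[
B=\{\pm\alpha,\ \pm1/\alpha,\ \pm i\beta,\ \pm i/\beta\},\qquad 0<\alpha,\beta<1.
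\]
Slit the sphere along $[-\alpha,\alpha]\cup i[-\beta,\beta]$ and along its mirror image in the equator. On the octant $\{|z|<1,\ 0<\varphi<\pi/2\}$, let $\eta_+$ and $\eta_-$ be the first mixed eigenvalues with Dirichlet sets
\[
[0,\alpha]\cup i[0,\beta]\qquad\text{and}\qquad[\alpha,1]\cup i[0,\beta],
\]
respectively. Reflect the first eigenfunction evenly in all three sides. Reflect the second oddly in the real axis and evenly in the other sides. We obtain eigensections of $L_B$ with opposite antipodal parities.

A Dirichlet condition on exactly one full side of the octant gives the eigenvalue two. By monotonicity, the equation $\eta_+=2$ therefore defines a continuous decreasing function $\alpha(\beta)$, and $\alpha(\beta)\to1$ as $\beta\to0$. Along this curve $\eta_-\to0$ as $\beta\to0$. For $\beta$ near $1$ we have
\[
\eta_-(\alpha(\beta),\beta)\ge\eta_-(\alpha(\tfrac12),\beta)>2.
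\]
So the curve has points with $\eta_-<2$, which give $(2,4)$, and a point with $\eta_-=2$, which gives $(1,5)$. \qed

\begin{corollary}
A compact connected non-orientable minimal surface of Euler characteristic $-2$ in a flat three-torus has Morse index at most one.
\end{corollary}

\begin{proof}
Its orientable double cover has genus three, and the deck transformation covers the antipodal map. Normal variations are the functions which are odd under it. The $j$-even ones are odd functions on $S^2$, so their eigenvalues are at least two. The $j$-odd ones are the sections of one of $L^\pm$, and Theorem~\ref{key} applies.
\end{proof}

\subsection{H family and the case $n=3$}

Lemma~\ref{legendre} in the appendix shows that $\mu_1(s)=2$ has exactly one solution $s_3'$, and that
\[
s_3'<3\log(5/3)<s_3''.
\]
By Lemma~\ref{typeone}(i), $\mu_{\pm1}-2$ has the sign of $s-s_3'$. The H family is the case $\theta=0$, $a=e^{-s/3}$. Main Theorem~\ref{main3}(i) now follows from Lemmas~\ref{reduce}, \ref{bracket}, and \ref{legendre}, with $a_1=e^{-s_3''/3}$ and $a_2=e^{-s_3'/3}$.

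Now let $\theta$ be arbitrary. If $s>s_3'$, only type $0$ can contribute to $e(B)$. By Lemma~\ref{bracket} it contributes at most two, and nothing if $s<s_3''$.

If $0<s\le s_3'$, then $\mu_0>2$ and type $0$ does not contribute. Nor does it for $s=0$, since all its modes then have $k^2\ge9/4$. Applied to both hemispheres, Lemma~\ref{typeone}(ii) shows that $\E$ is positive definite on a complex hyperplane of the sections of type $1$. So this type contributes at most one, and by conjugation so does type $-1$. In all cases $e(B)\le2$, which proves the bounds of Main Theorem~\ref{main2} for $n=3$.

\subsection{rPD family}

Here $B=-B$, and up to rotation the curve has the form \eqref{rings} with $n=3$. On functions on the slit sphere, the antipodal map commutes with the rotation and with complex conjugation. An eigenvalue of type $\pm1$ is therefore a multiple eigenvalue of $L^+$ or of $L^-$. By Theorem~\ref{key} it exceeds two.

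Reflection in the real axis splits type $0$ into two mixed problems on the lune $0<\varphi<\pi/3$. The first has the Dirichlet set
\[
[0,a]\cup e^{\pi i/3}[1/a,\infty],
\]
and the second has the complementary set. In the second problem each parallel has a Dirichlet endpoint. Its angular eigenvalue is then at least $9/4$, so the eigenvalues are at least $15/4$. The same holds for the first problem when $a=1$.

The second Neumann eigenvalue of the lune is two, and its eigenspace is spanned by $N_3$, which vanishes on no boundary segment. Hence the second eigenvalue of the first problem exceeds two. Its first eigenvalue increases strictly with $a$, from $0$ to at least $15/4$. This proves Main Theorem~\ref{main3}(ii).

\subsection{tP family, tD family, and the case $n=4$}\label{tP}

First let $\theta=0$ and $s>0$. Then $B=-B$. The antipodal map is the rotation by $\pi$ followed by the reflection in the equator. So a Neumann eigensection of type $m$ extends to a section of antipodal parity $(-1)^m$. Theorem~\ref{key} gives
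\begin{equation}\label{four}
\mu_1=\mu_{-1}>2,\qquad \max(\mu_0,\mu_2)>2.
\end{equation}
By Lemma~\ref{bracket}, it follows that $s_4'<s_4''$ and $e(B)\le1$. Up to rotation, the tP and tD curves are those with $c=a$. We obtain Main Theorem~\ref{main3}(iii) with $a_1=2\cosh s_4'$ and $a_2=2\cosh s_4''$, except for the position of $14$.

For $a=14$, the set $B$ consists of the vertices of a cube. If $e(B)=1$, the zero set of the first eigensection is invariant under all symmetries of the cube. By the proof of Lemma~\ref{bracket}, this zero set is either the union of the slits or the union of the four meridian arcs joining the rings. Neither is invariant. Hence $e(B)=0$ and $a_1<14<a_2$. This also recovers the values $(1,3)$ which follow from \cite{Ross}.

For arbitrary $\theta$ and $s>0$, \eqref{four} and Lemma~\ref{bracket} give $e(B)\le2$, with $e(B)=0$ for $s_4'<s<s_4''$. For $s=0$ we have $B=-B$, and $e(B)\le2$ by Lemma~\ref{split} and Theorem~\ref{key}. This proves the bounds of Main Theorem~\ref{main2} for $n=4$.

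\subsection{Embedded surfaces with a screw symmetry}

We finish the proof of Main Theorem~\ref{main2}. Choose the axis of the rotation to be vertical. Then $B$ is invariant under $z\mapsto e^{2\pi i/n}z$. Since $\#B=8$, counting orbits gives $F=z^{4-n}(z^n-b_1)(z^n-b_2)$ with distinct nonzero $b_1,b_2$. Put $z=b\zeta$, where $b^{2n}=b_1b_2$. Then $F$ is a constant multiple of a polynomial $F_0(\zeta)$ of the form \eqref{rings}.

The surface separates the torus. Otherwise it would lift to a compact minimal surface in an infinite cyclic cover, and would be flat by the maximum principle. The divergence theorem therefore gives $\int_MN_3\,dA=0$. As $dA$ is a constant multiple of $(1+|z|^2)^2|F|^{-1}|dz|^2$, this reads
\[
0=\int_{\mathbb{C}}\frac{|b|^4|\zeta|^4-1}{|F_0(\zeta)|}\,|d\zeta|^2=(|b|^4-1)\int_{\mathbb{C}}\frac{|d\zeta|^2}{|F_0(\zeta)|}.
\]
The last step uses $\zeta^8F_0(1/\zeta)=F_0(\zeta)$. Hence $|b|=1$, and $z=b\zeta$ is a rotation. \qed

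\section{Appendix (homology basis and periods for the H family)}

Throughout, $n=3$, $\theta=0$, and $s>0$.

\begin{lemma}\label{legendre}
We have $\mu_0(s)=2$ if and only if $(C_{1/3}/A_0)'=0$, and $\mu_1(s)=2$ if and only if $(C_0C_{2/3}/A_{1/3}^2)'=0$. The second equation has exactly one solution $s_3'$, and $s_3'<3\log(5/3)<s_3''$.
\end{lemma}

\subsection{Jacobi fields}

We use the following correspondence of Montiel--Ros \cite{MR} and Ejiri--Kotani \cite{EK}. The map $u\mapsto X=uN+\nabla u$, with the gradient taken on the sphere, is a bijection from the Jacobi functions on $M$ to the single-valued maps $X=\Re\int V\eta$. Here $\eta$ is a meromorphic one-form, and the quadratic differential $\eta\,dz$ is holomorphic except for at most simple poles at the ramification points, where $V\eta$ has no residues. The inverse is $u=\langle X,N\rangle$. The $j$-odd functions correspond to the $j$-odd maps $X$. For these the conditions on the poles say that $\eta=p(z)\,dz/w^3$ with $\deg p\le8$, and the residues vanish automatically.

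Put $y=w/z^2$ and $z=e^{\tau/3}$, so that $y^2=2\cosh\tau-2\cosh s$. The rotation and the equatorial reflection of \S\ref{hemi} lift to the commuting maps
\[
R(z,y)=(e^{2\pi i/3}z,\,y),\qquad \kappa(z,y)=(1/\bar z,\,-\bar y).
\]
Let $J=\operatorname{diag}(1,1,-1)$. Then $N\circ\kappa=JN$ and $V(1/\bar z)=-\bar z^{-2}J\overline{V(z)}$. After complexification, the nonzero $\kappa$-even, $j$-odd Jacobi functions therefore correspond to the forms $\omega=Vp\,dz/w^3\ne0$ for which
\[
dX=\omega+J\kappa^*\omega
\]
is exact.

Such a function has type $m\in\{0,1\}$ exactly when $R^*\omega_3=e^{2\pi im/3}\omega_3$. This means that $z^{-4-m}p$ lies in the span of $z^{-3},1,z^3$, so we can write
\[
z^{-4-m}p=\Pi:=c_0y^2+c_1\sinh\tau+c_2\sinh s.
\]
Set $\Omega_\nu=e^{\nu\tau}\Pi\,d\tau/y^3$. Then $\omega_3$ is a multiple of $\Omega_{m/3}$, while $\omega_1,\omega_2$ have the same span as $\Omega_{(m\pm1)/3}$.

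\subsection{Homology basis and periods}

Let $\Gamma_1$ and $\Gamma_2$ be the cycles over $[0,e^{-s/3}]$ and $[e^{-s/3},e^{s/3}]$. They are moved slightly off the poles when we integrate. Since $R^k\Gamma_1\cdot R^l\Gamma_2=\pm\delta_{kl}$, their six translates form a basis of $H_1(M,\mathbb{Q})$. We have $\kappa\Gamma_2=-\Gamma_2$. As $\kappa$ reverses orientation, $\Gamma_1-\kappa\Gamma_1$ has intersection number zero with the three disjoint cycles $R^l\Gamma_2$, and so it is a combination of them. Thus exactness is equivalent to
\begin{equation}\label{periods}
\int_{\Gamma_2}\Omega_{m/3}=0,\qquad\int_{\Gamma_1+\kappa\Gamma_1}\Omega_{(m\pm1)/3}=0.
\end{equation}

The classical integral representations of the functions \eqref{AC} are
\[
A_\nu=\int_{-s}^s\frac{e^{\nu\tau}\,d\tau}{\sqrt{2\cosh s-2\cosh\tau}},\qquad C_\nu=\int_{|\tau|>s}\frac{e^{\nu\tau}\,d\tau}{\sqrt{2\cosh\tau-2\cosh s}}.
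\]
For $\nu=2/3$ the second is understood by analytic continuation in $\nu$. This is the finite part produced by a contour around the pole at infinity. Up to nonzero factors independent of $s$, these integrals are the periods of $e^{\nu\tau}d\tau/y$ over $\Gamma_2$ and $\Gamma_1+\kappa\Gamma_1$. Now
\[
\partial_\tau(1/y)=-\sinh\tau/y^3,\qquad \partial_s(1/y)=\sinh s/y^3.
\]
So \eqref{periods} consists of the three equations $(c_0+\nu c_1)G_\nu+c_2G_\nu'=0$, for $G_\nu=A_{m/3}$ and $G_\nu=C_{(m\pm1)/3}$.

Write $\alpha_\nu=A_\nu'/A_\nu$ and $\gamma_\nu=C_\nu'/C_\nu$. The functions $A_\nu$, $C_0$, and $C_{1/3}=C_{-1/3}$ are positive. Eliminating $c_0$ and $c_1$, we find that a nonzero solution exists exactly when
\begin{align}
\gamma_{1/3}-\alpha_0&=0&&(m=0),\label{m0}\\
C_{2/3}'+(\gamma_0-2\alpha_{1/3})C_{2/3}&=0&&(m=1).\label{m1}
\end{align}
Each type has at most one Neumann eigenvalue in $[0,2]$, so this proves the two equivalences in Lemma~\ref{legendre}.

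\subsection{The roots}

Let $q=e^{-s}$. The expansions
\[
e^{s/2}C_0=2\pi\,{}_2F_1(\tfrac12,\tfrac12;1;q^2),\qquad e^{s/6}A_{1/3}=\pi\,{}_2F_1(\tfrac16,\tfrac12;1;1-q^2)
\]
have positive coefficients. Hence
\begin{equation}\label{slopes}
\gamma_0<-\tfrac12,\qquad\alpha_{1/3}>-\tfrac16.
\end{equation}
The identity $Q_\mu-Q_{-\mu-1}=\pi\cot(\pi\mu)P_\mu$ gives $C_{2/3}=2Q_{1/6}-\sqrt3\,\pi P_{1/6}$. This function has negative derivative and runs from $+\infty$ to $-\infty$. Let $s_0$ be its zero. By \eqref{slopes}, equation \eqref{m1} has no solution in $(0,s_0]$. For $s>s_0$ it reads
\[
\Psi:=\gamma_{2/3}+\gamma_0-2\alpha_{1/3}=0,
\]
and $\Psi\to+\infty$ as $s\downarrow s_0$. By Legendre's equation, both $\alpha_\nu$ and $\gamma_\nu$ solve $\beta'=\nu^2-\frac14-\beta\coth s-\beta^2$. At a zero of $\Psi$ this gives
\[
\Psi'=\tfrac29-2(\alpha_{1/3}-\gamma_0)^2<0,
\]
again by \eqref{slopes}. So \eqref{m1} has at most one solution.

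It remains to find signs at the single point $s_*=3\log(5/3)$, where $q=27/125$. We use
\begin{align*}
Q_{\nu-1/2}(\cosh s)&=\sqrt\pi\,\frac{\Gamma(\nu+\frac12)}{\Gamma(\nu+1)}\,q^{\nu+1/2}\,{}_2F_1(\tfrac12,\nu+\tfrac12;\nu+1;q^2),\\
\sqrt3\,A_{1/3}&=Q_{-5/6}(\cosh s)-Q_{-1/6}(\cosh s),\\
A_0&=2q^{1/2}\big\{\ell+\tfrac14(\ell-1)q^2+\tfrac9{64}(\ell-\tfrac76)q^4+\cdots\big\},\qquad\ell=\log(4/q).
\end{align*}
For $\nu=-\frac23,-\frac13,\frac13,\frac23$, the Gamma quotients are $-2.5281$, $4.1107$, $1.2641$, $1.0277$ to four decimals. Since $q^2<1/21$ and all omitted coefficients have modulus below $1/5$, the terms through $q^4$ show that $C_{2/3}(s_*)<0$ and give, with errors below $0.005$,
\[
\gamma_0=-0.524,\quad\gamma_{1/3}=-0.248,\quad\gamma_{2/3}=0.271,\quad\alpha_0=-0.172,\quad\alpha_{1/3}=-0.093.
\]
Thus $s_0<s_*$ and $\Psi(s_*)<0$, so \eqref{m1} has a solution $s_3'<s_*$. Also $\gamma_{1/3}-\alpha_0$ is negative at $s_*$ and tends to $-\frac16+\frac12>0$ as $s\to\infty$. Hence \eqref{m0} has a solution beyond $s_*$, which is $s_3''$ by Lemma~\ref{bracket}(iii). This completes the proof of Lemma~\ref{legendre}. \qed

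\end{document}
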